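\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{How Long Does Proper Calibration Take?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A forecasting procedure is \emph{proper calibrated} if its calibration error vanishes uniformly over all bounded proper scoring rules; equivalently, if every decision maker who best replies to it has no regret. We show that with a fixed number $k\geq 3$ of states, reaching error $\varepsilon$ takes $\varepsilon^{-k/2-O(1)}$ periods: the exponent lies between $(k+1)/2$ and $(k+3)/2$. It was previously known to lie between $2$ and $k+1$. The lower bound holds for a single scoring rule that is known to the forecaster, and it uses no side information. The same bounds hold for complete calibeating and for swap regret. For the classic $\ell_1$ calibration error we prove that the exponent is at least $(k+3)/2$. In particular, with three states the cumulative calibration error after $t$ periods is at least $t^{2/3-o(1)}$, whereas with two states the exponent $2/3$ is known to be beatable.
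\end{abstract}

\tableofcontents

\section{Introduction}

A probability forecast is most useful when one can act on it as if it were the truth. \emph{Calibration} makes this precise: in the periods when a given forecast is announced, the states should occur with the announced frequencies. Foster and Vohra (1998) showed that a forecaster who randomizes can be calibrated on every sequence of states. Foster and Hart (2026) measure the calibration error by an arbitrary bounded proper scoring rule, and call a procedure \emph{proper calibrated} when all these errors vanish uniformly. They prove that this holds exactly when no decision maker with bounded utility regrets following the forecasts. When there is a reference forecaster, the corresponding notion is \emph{complete calibeating}, which requires in addition that the reference forecasts have no remaining value to anyone.

These equivalences concern the limit. With $k$ states, the bound of Foster and Hart brings the error below\footnote{Throughout, $\varepsilon$ is the score itself. Foster and Hart denote the score by $\varepsilon^2$.} $\varepsilon$ after about $\varepsilon^{-(k+1)}$ periods. Sampling noise accounts for only $\varepsilon^{-2}$ periods, and for two states this smaller number is essentially the truth (Hu and Wu 2024). The gap between the two exponents grows with $k$, which leads us to ask:

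\begin{quote}
\emph{With a given number of states, how many periods does it take until every decision maker can trust the forecasts?}
\end{quote}

We determine the exponent to within an additive $1$, for every $k\geq 3$.

\textbf{Proper calibration is slow.} Our main result is a lower bound. There is a single bounded proper scoring rule under which every procedure has a worst-case calibration score of at least $t^{-2/(k+1)-o(1)}$ after $t$ periods. Thus $\varepsilon^{-(k+1)/2+o(1)}$ periods are needed. The states are drawn in advance, from a distribution that the forecaster knows.

\textbf{The lower bound is nearly attained.} There is one procedure whose score is $t^{-2/(k+3)}$, up to logarithmic factors, under all bounded proper scoring rules. For any one rule that is given in advance we get $t^{-2/(k+2)}$, which is the lower bound with one more state.

\textbf{Classic calibration.} For the $\ell_1$ calibration score we prove the stronger lower bound $t^{-2/(k+3)-o(1)}$. In cumulative terms this is $t^{(k+1)/(k+3)-o(1)}$, and so it is $t^{2/3-o(1)}$ already for three states. For the quadratic score we get $t^{-4/(k+3)-o(1)}$. We do not prove matching upper bounds for these two scores.

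\textbf{Calibeating and decision-making.} For complete calibeating of a reference forecaster with $|B|$ possible forecasts, the two bounds on proper calibration hold with $t/|B|$ in place of $t$. The lower bound also applies to the swap regret of a single decision maker, whether or not she uses forecasts.

Here is the idea of the lower bound. Suppose that the states are drawn from many different distributions, one after another. A forecaster who always announces the current distribution has many small bins, and hence much sampling noise. He has two ways to do better: he can pool different distributions in one bin, and he can \emph{repair} a bin by using it again later, when the current distribution offsets its error. We rule out both. The distributions are the leaves of a tree, which is traversed in order, with branches abandoned at random. Seen from any node, the later branches at depth $j$ all lie in the direction $(1,j)$ of a certain plane. This direction is outside the cone spanned by the directions of the smaller depths. So if the forecaster counts on depth $j$ for a repair and the branch is abandoned, nothing that comes later can replace it. Arranging this takes only two dimensions, however deep the tree is, and all the other dimensions are free to hold leaves.

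\subsection{Related Work}

With two states, the cumulative $\ell_1$ calibration error grows faster than $t^{1/2}$ (Qiao and Valiant 2021) and more slowly than $t^{2/3}$ (Dagan et al.\ 2025); a recent preprint (arXiv:2612.26869) puts the exponent between $0.571$ and $0.638$. With $k$ states the classic upper bound is $t^{k/(k+1)}$, up to logarithms (Mannor and Stoltz 2010). We know of no earlier lower bound for fixed $k$ whose exponent exceeds that of two states. Peng (2025), Fishelson and Mohri (2026), and Tang (2026) study the complementary regime in which the dimension is large relative to $1/\varepsilon$. The lower bounds there do not give a rate in $\varepsilon$ when the dimension is fixed.

The worst calibration score over bounded proper rules is the ``calibration decision loss'' of Hu and Wu (2024), who obtain the rate $t^{-1/2}$, up to logarithms, for two states. With more states, Roth and Shi (2024) and Rivkin et al.\ (2026) give bounds that depend on the number of decisions. Fishelson et al.\ (2025) obtain average swap regret $t^{-2/(k+3)}$, up to logarithms, for a single decision maker whose payoffs are inner products in $\R^k$. Corollary \ref{c:regret} shows that their exponent is optimal up to a shift of the dimension by two.

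Strong lower bounds are known when the forecaster must also be unbiased relative to side information: see Collina, Lu, Noarov, and Roth (2026), Huang, Morgenstern, Roth, and Zhang (2026), and, in a statistical setting, Rivkin, Okoroafor, and Kim (2026).\footnote{The last paper uses the term ``proper calibration'' for a different notion.} In the first two papers the side information forces the forecasts to be close to the true probabilities, and sampling noise then does the rest. We follow the same plan, but must force accuracy without side information. Traversing a tree with random skips is due to Peng and Rubinstein (2024), whose payoff vectors have a separate coordinate for each leaf. Stopping early to preserve an error is due to Qiao and Valiant (2021). What we add is the embedding of the tree in a fixed dimension, and the proof that it prevents repairs.

Our upper bound uses the minimax approach to calibration (Hart 2025). It also borrows two devices: keeping a sample from a slowly changing exponential-weights distribution (Geulen, V\"{o}cking, and Winkler 2010), and sampling either a convex set or its polar, whichever is large (Arya, da Fonseca, and Mount 2012).

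\subsection{Outline of the paper}

Section \ref{s:setup} contains the definitions. The lower bounds are proved in Section \ref{s:lower}, and the upper bounds in Section \ref{s:upper}; these two sections are independent of each other. Sections \ref{s:calibeating} and \ref{s:utility} give the consequences for calibeating and for decision makers. Two geometric computations are deferred to the Appendix.

\section{The Setup}\label{s:setup}

We use the model of Foster and Hart (2026). Let $A$ be a set of $k\geq 3$ \emph{states}, and let $C\subset\R^A$ be the simplex of probability distributions on $A$, the \emph{forecasts}. The states are the vertices of $C$. Put $d:=k-1$. We identify the affine hull of $C$ isometrically with $\R^d$, with the uniform distribution at the origin; thus $C$ lies in the unit ball of the Euclidean norm $\|\cdot\|$.

We write $f\lesssim g$ when $f$ is at most a constant times $g$, and $f\asymp g$ when $f\lesssim g\lesssim f$. The constants depend only on $k$, except in Section \ref{s:lower} and the Appendix, where they may also depend on the depth $J$ of the tree.

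\subsection{Scoring Rules}

A \emph{scoring rule} $L$ gives each forecast $c$ a vector of losses $\mathbf{L}(c)=(L(a,c))_{a\in A}$. It is \emph{proper} if its \emph{divergence}
\[
D^L(z,c):=z\cdot(\mathbf{L}(c)-\mathbf{L}(z))
\]
is nonnegative for all $z,c\in C$. The class $\mathcal{L}_1$ consists of the proper rules with $\|\mathbf{L}(c)-\mathbf{L}(c')\|\leq 1$ for all $c,c'\in C$.

It is convenient to pass to convex functions. Let $\mathcal{F}$ be the set of convex $1$-Lipschitz functions $\Phi:\R^d\to\R$ with $\Phi(0)=0$. Given a selection $\nabla\Phi$ of subgradients, put
\[
D_\Phi(z,c):=\Phi(z)-\Phi(c)-\nabla\Phi(c)\cdot(z-c).
\]
Every $L\in\mathcal{L}_1$ has $D^L=D_\Phi$ on $C\times C$ for some $\Phi\in\mathcal{F}$ and some selection. Indeed, after subtracting a fixed vector from $\mathbf{L}$ we may assume that $\|\mathbf{L}\|\leq 1$, and then we take $\Phi(z)=\sup_{c\in C}(-z\cdot\mathbf{L}(c))$, up to an additive constant. Conversely, for every Lipschitz convex $\Phi$, the formula $L(a,c)=-\Phi(c)-\nabla\Phi(c)\cdot(a-c)$ defines a bounded proper rule with divergence $D_\Phi$.

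\subsection{Scores for Sequences of Forecasts}

In each period $s=1,2,\ldots$ a \emph{forecasting procedure} chooses $c_s\in C$, possibly at random, as a function of the past states and forecasts. The state $a_s$ is then revealed. Write $\mathbf{a}_t=(a_1,\ldots,a_t)$. The \emph{bin} of $c$ consists of the periods $s\leq t$ with $c_s=c$; let $n_t(c)$ be its size and $\bar a_t(c)$ the average of its states. The \emph{$L$-calibration score} and the \emph{$\ell_1$ calibration score} are
\[
\K_t^L:=\sum_c\frac{n_t(c)}{t}\,D^L(\bar a_t(c),c)
\qquad\text{and}\qquad
\K_t^{(1)}:=\sum_c\frac{n_t(c)}{t}\,\|\bar a_t(c)-c\|,
\]
where the sums are over the nonempty bins. The \emph{quadratic score} $\K_t$ has $\|\bar a_t(c)-c\|^2$ instead. A procedure is \emph{proper calibrated} if
\[
\sup_{L\in\mathcal{L}_1}\ \sup_{\mathbf{a}_t\in A^t}\ \E[\K_t^L]\to 0,
\]
and our subject is the speed of this convergence.

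When multiplied by $t$, each of these scores is a \emph{total score}, by which we mean an expression
\[
S_t=\sum_c n_t(c)\,g_c(\bar a_t(c)),
\]
where each $g_c:\R^d\to\R_+$ is convex. By Jensen's inequality, splitting a bin into several bins can only increase a total score. The next lemma says that a total score, once incurred, can be preserved until the end.

\begin{lemma}\label{l:stop}
Suppose that after a (possibly random) period $\tau\leq t$, one state is drawn uniformly from $A$, independently of $\tau$ and of the play so far, and is repeated until period $t$. Then $\E[S_t]\geq\E[S_\tau]/k$ for every total score and every procedure.
\end{lemma}

\begin{proof}
Condition on $\tau$ and the play up to $\tau$, and fix $c$ with $n_\tau(c)>0$. Let $f\leq g_c$ be an affine function that equals $g_c$ at $\bar a_\tau(c)$. Since $f(\bar a_\tau(c))\geq 0$, some state $a$ has $f(a)\geq 0$. With probability $1/k$ this state is drawn, and then
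\[
n_t(c)\,g_c(\bar a_t(c))\geq\sum_{s\leq t:\,c_s=c}f(a_s)\geq n_\tau(c)\,g_c(\bar a_\tau(c)).
\]
Take expectations and sum over $c$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

Our main result is the following.

\begin{theorem}\label{th:lower}
There is a scoring rule $L^*\in\mathcal{L}_1$ such that the following hold for every $\delta>0$ and all sufficiently large $t$.
\begin{description}
\item[(i)] There is a distribution on $A^t$ under which every forecasting procedure has
\[
\E[\K_t^{L^*}]\geq t^{-2/(k+1)-\delta}.
\]
\item[(ii)] There is a distribution on $A^t$ under which every forecasting procedure has
\[
\E[\K_t^{(1)}]\geq t^{-2/(k+3)-\delta}
\qquad\text{and}\qquad
\E[\K_t]\geq t^{-4/(k+3)-2\delta}.
\]
\end{description}
\end{theorem}

The two parts use two versions of one construction, which we treat together.

\subsection{A Tree of Ellipsoids}\label{sus:tree}

Write the points of $\R^d$ as $z=(x,y)$, with $x\in\R^{k-3}$ and $y=(y_1,y_2)\in\R^2$; when $k=3$ there is no $x$. Fix a depth $J\geq 1$ and a large constant $G$ that depends only on $k$ and $J$. For an integer $m\geq 2$ put
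\[
R:=G^2m,\qquad v_j:=(1,j)\in\R^2\quad(j=1,\ldots,J).
\]
Consider a rooted tree with leaves at depth $J$, in which the children of each inner node are labeled by pairs $(i,h)$ with $i\in\{0,\ldots,m-1\}^{k-3}$.
\begin{itemize}
\item In the \emph{flat} tree $h=0$, and so each inner node has $\beta=m^{k-3}$ children.
\item In the \emph{layered} tree $h\in\{0,\ldots,m^2-1\}$, and so each inner node has $\beta=m^{k-1}$ children.
\end{itemize}
Siblings are ordered by increasing $h$, with ties broken arbitrarily. All nodes are then ordered depth-first, each node coming before its descendants.

Each node $\nu$ has its own affine coordinates $z^\nu=(x^\nu,y^\nu)$ on $\R^d$. At the root $z^\nu=z$. If $\nu'$ is the child of $\nu$ with label $(i,h)$, and $\nu'$ has depth $j$, then
\begin{equation}\label{eq:coord}
x^{\nu'}:=Rx^\nu-Gi,\qquad
y^{\nu'}:=R^2y^\nu+\left(\|x^{\nu'}\|^2-R^2\|x^\nu\|^2-G^2h\right)v_j.
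\end{equation}
The quadratic terms cancel, and so this is an invertible affine map. Geometrically, the children of $\nu$ are centered on translates of the paraboloid $y^\nu=\|x^\nu\|^2v_j$, whose axis $v_j$ turns as the depth increases.

For each node $\nu$ define:
\begin{itemize}
\item the ellipsoid $Q_\nu:=\{z:\|z^\nu\|\leq 1\}$, and its center $\mu_\nu$;
\item the norm $\|\cdot\|_\nu$, given by $\|z-c\|_\nu:=\|z^\nu-c^\nu\|$;
\item the affine function $Y_\nu(z):=y_1^\nu$.
\end{itemize}
Finally, let
\[
\Gamma_j:=\{(x,y):\ \|x\|\leq y_1,\ |y_2-jy_1|\leq y_1/4\}.
\]
This is a convex cone around $(0,v_j)$, and
\begin{equation}\label{eq:cone}
\|(x,y)\|\leq(J+2)\,y_1\quad\text{on }\Gamma_j.
\end{equation}

\begin{lemma}\label{l:geometry}
If $G$ is large enough, then the following hold for every $m$.
\begin{description}
\item[(i)] If $\nu'$ is a child of $\nu$, then $\|z^\nu\|\leq 1/(2k)$ for every $z\in Q_{\nu'}$, and
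\[
\|\cdot\|_\nu\leq\|\cdot\|_{\nu'}\leq 2R^2\|\cdot\|_\nu.
\]
\item[(ii)] Let $\nu'$ and $\nu''$ be distinct siblings at depth $j$; in the layered tree, assume that $\nu''$ comes after $\nu'$. Let $\omega$ be $\nu'$ or a descendant of $\nu'$. Then
\[
z^\omega-c^\omega\in\Gamma_j\qquad\text{and}\qquad Y_\omega(z)\geq J+4
\]
for every $z\in Q_{\nu''}$ and $c\in Q_\omega$.
\end{description}
\end{lemma}

The proof is in Appendix \ref{a:geometry}.

Thus each ellipsoid is contained in that of its parent, and the ellipsoids of siblings are disjoint. The nodes whose ellipsoids contain a given $c\in C$ therefore form a path from the root; let $\omega(c)$ be its last node. Moreover, for every leaf $\lambda$ the center $\mu_\lambda$ belongs to $C$ and gives each state probability at least $1/(2k)$.

We will measure the error of each bin in the norm of its own ellipsoid. The \emph{local score} is the total score
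\[
\mathcal{E}_t:=\sum_c n_t(c)\,\|\bar a_t(c)-c\|_{\omega(c)}.
\]
In the flat tree, one bounded scoring rule detects all these errors.

\begin{lemma}\label{l:rule}
For the flat tree there is a function $\Phi^{J,m}\in\mathcal{F}$ such that, for all $z,c\in C$,
\[
D_{\Phi^{J,m}}(z,c)\gtrsim R^{-2J}\min\{r,r^2\},\qquad\text{where }r=\|z-c\|_{\omega(c)}.
\]
\end{lemma}

The proof is in Appendix \ref{a:rule}.

\subsection{The Sequence of States}\label{sus:states}

We first choose the number $\ell$ of periods spent at a leaf $\lambda$, so that the sampling noise is comparable to the size of $Q_\lambda$. The gradient of $Y_\lambda$ has norm at most $(2R^2)^J$ by Lemma \ref{l:geometry}(i), and at least $R^{2J}$ because $\partial Y_\lambda/\partial y_1=R^{2J}$. Let the state $a$ have distribution $\mu_\lambda$. Then $Y_\lambda(a)$ has mean $0$ and absolute value $\lesssim R^{2J}$. Its variance is $\gtrsim R^{4J}$, since every state has probability at least $1/(2k)$. For a sum $\Xi$ of $\ell$ independent copies of $Y_\lambda(a)$, H\"{o}lder's inequality gives
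\[
\E[\max\{\Xi,0\}]=\frac12\E|\Xi|\geq\frac{(\E[\Xi^2])^{3/2}}{2(\E[\Xi^4])^{1/2}}\geq\theta R^{2J}\sqrt{\ell},
\]
where $\theta>0$ depends only on $k$ and $J$. Put $\ell:=\lfloor\theta^2R^{4J}/4\rfloor$, and take $m$ large enough that $\ell\geq 1$. Then
\begin{equation}\label{eq:noise}
\ell\asymp R^{4J}\qquad\text{and}\qquad\E[\max\{\Xi,0\}]\geq 2\ell.
\end{equation}

Now \emph{mark} each node other than the root, independently, with probability
\[
q:=\frac{1}{2J\beta}.
\]
The root is \emph{visited}. Any other node is visited if its parent is visited and neither the node itself nor any earlier sibling is marked. A mark thus ends the traversal of the parent. Each leaf is visited with probability at least $1-J\beta q=1/2$.

The states are generated by going through the visited leaves in order, and drawing $\ell$ independent states from $\mu_\lambda$ at each visited leaf $\lambda$. This takes a random number $\tau$ of periods, where
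\[
\tau\leq t_0:=\beta^J\ell.
\]
Given a horizon $t\geq t_0$, the remaining periods are filled as in Lemma \ref{l:stop}. Put
\[
\Lambda:=\beta^3R^2.
\]
The point of the next proposition is that $\Lambda$ is a power of $m$ that does not depend on the depth $J$.

\begin{proposition}\label{p:local}
In both trees, every forecasting procedure has $\E[\mathcal{E}_t]\gtrsim t_0/\Lambda$.
\end{proposition}

We first deduce the theorem; the proposition is proved in the next two sections.

\begin{proof}[Proof of Theorem \ref{th:lower}]
We have $t_0\asymp m^{J(k+1)}$ in the flat tree and $t_0\asymp m^{J(k+3)}$ in the layered tree. Given $J$ and a large $t$, let $m$ be the largest power of $2$ for which $t_0\leq t$. Then $t_0\asymp t$ and $\Lambda\lesssim m^{3k}\lesssim t^{3/J}$, and so Proposition \ref{p:local} gives
\begin{equation}\label{eq:local}
\E[\mathcal{E}_t]/t\gtrsim t^{-3/J}.
\end{equation}

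(ii) Use the layered tree, where $R^{2J}\asymp t^{2/(k+3)}$. Since $\|\cdot\|_\nu\lesssim R^{2J}\|\cdot\|$ for every node $\nu$, we get $\E[\K_t^{(1)}]\gtrsim t^{-2/(k+3)-3/J}$. Take $J>3/\delta$. The bound on the quadratic score follows from $\E[\K_t]\geq(\E[\K_t^{(1)}])^2$.

(i) The function $\sum_{J,p\geq 1}(Jp)^{-2}\,\Phi^{J,2^p}$ is convex and Lipschitz. Select its subgradients term by term, and let $L^*\in\mathcal{L}_1$ be a positive multiple of the resulting scoring rule. Now use the flat tree, where $R^{2J}\asymp t^{2/(k+1)}$. All the terms have nonnegative divergences, and so $D^{L^*}\gtrsim(\ln t)^{-2}D_{\Phi^{J,m}}$. For $0<\eta\leq 1$ we have $\min\{r,r^2\}\geq\eta r-\eta^2$. Lemma \ref{l:rule} therefore yields
\[
\E[\K_t^{L^*}]\gtrsim(\ln t)^{-2}R^{-2J}\left(\eta\,\E[\mathcal{E}_t]/t-\eta^2\right).
\]
Let $\eta$ be a small constant times $t^{-3/J}$. By \eqref{eq:local}, the right-hand side is $\gtrsim(\ln t)^{-2}\,t^{-2/(k+1)-6/J}$. Take $J>6/\delta$.
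\end{proof}

\subsection{Bins Cannot Be Repaired}\label{sus:repair}

In this section we look at a single bin and ignore the sampling noise. Fix a forecast $c\in C$. Call a family of \emph{weights} $w_\lambda\geq 0$, one for each leaf, \emph{admissible} if $w_\lambda$ vanishes when $\lambda$ is not visited, and is a function only of the marks of the nodes up to and including $\lambda$ in the depth-first order. One should think of $w_\lambda$ as the number of times that $c$ is announced at $\lambda$. The \emph{bias} of the bin is
\[
Z:=\sum_\lambda w_\lambda(\mu_\lambda-c).
\]
For a node $\nu$ we write $Z=Z_{<\nu}+Z_\nu+Z_{>\nu}$, splitting the sum into the leaves before, inside, and after the subtree of $\nu$.

The next lemma says that a bin with a small expected bias gets almost no weight from the leaves at which its forecast is wrong.

\begin{lemma}\label{l:repair}
Let $\omega=\omega(c)$. For all admissible weights,
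\begin{equation}\label{eq:wrong}
\E\Big[\sum_{\lambda:\,c\notin Q_\lambda}w_\lambda\Big]\lesssim\Lambda\,\E\|Z\|_\omega,
\end{equation}
and, if $\omega$ is a leaf,
\begin{equation}\label{eq:past}
\E\|Z_{<\omega}\|_\omega\lesssim\Lambda\,\E\|Z\|_\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be any node with $c\in Q_\nu$.

\emph{Step 1. The leaves after $\nu$ contribute little:}
\begin{equation}\label{eq:future}
\E\|Z_{>\nu}\|_\nu\lesssim\beta\,\E\|Z\|_\nu.
\end{equation}
Let $\nu_1,\ldots,\nu_n=\nu$ be the path to $\nu$, with $\nu_j$ at depth $j$; if $\nu$ is the root there is nothing to prove. We work in the coordinates of $\nu$. Put $\widetilde Z:=\sum_\lambda w_\lambda(\mu_\lambda^\nu-c^\nu)$, so that $\|\widetilde Z\|=\|Z\|_\nu$. Let $F_j$ be the part of this sum that comes from the subtrees of the later siblings of $\nu_j$, and let $\sigma_j$ be the $y_1$-coordinate of $F_j$. Lemma \ref{l:geometry}(ii) gives $F_j\in\Gamma_j$. By \eqref{eq:cone},
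\[
\|Z_{>\nu}\|_\nu=\|F_1+\cdots+F_n\|\leq(J+2)(\sigma_1+\cdots+\sigma_n),
\]
and so it suffices to bound each $\E[\sigma_j]$.

If $\nu_j$ has no later sibling then $\sigma_j=0$. Otherwise let $H$ be the event that the next sibling of $\nu_j$ is marked. On $H$ we have $F_j=0$. Moreover, $\widetilde Z-(F_1+\cdots+F_j)$ involves only the leaves before that sibling, and so it is independent of $H$. Hence
\begin{equation}\label{eq:difference}
\E[\widetilde Z]-\E[\widetilde Z\mid H]=\E[F_j]+\sum_{p<j}\E[F_p]-\sum_{p<j}\E[F_p\mid H].
\end{equation}
The linear function $\phi_j(x,y):=y_2-(j-1/2)y_1$ separates $\Gamma_j$ from the cones of the smaller depths:
\[
\phi_j\geq y_1/4\ \text{ on }\Gamma_j,\qquad -Jy_1\leq\phi_j\leq 0\ \text{ on }\Gamma_p\text{ for }p<j.
\]
Apply $\phi_j$ to \eqref{eq:difference}. The sum that is conditioned on $H$ enters with a favorable sign and may be dropped. Since $H$ has probability $q$, we get
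\[
\frac14\E[\sigma_j]-J\sum_{p<j}\E[\sigma_p]\leq(J+1)\left(1+\frac1q\right)\E\|Z\|_\nu.
\]
The coefficients on the left do not involve $q$. Induction on $j$ therefore gives $\E[\sigma_j]\lesssim q^{-1}\E\|Z\|_\nu$, which proves \eqref{eq:future}.

\emph{Step 2. For every child $\nu'$ of $\nu$,}
\begin{equation}\label{eq:child}
\E\|Z_{<\nu'}\|_{\nu'}+\E\|Z_{\nu'}\|_{\nu'}\lesssim\Lambda\,\E\|Z\|_\omega.
\end{equation}
The sum $Z_{<\nu'}$ is independent of the mark of $\nu'$, and it equals $Z-Z_{>\nu}$ when $\nu'$ is marked. By Step 1,
\[
\E\|Z_{<\nu'}\|_\nu\leq q^{-1}\,\E\|Z-Z_{>\nu}\|_\nu\lesssim\beta^2\,\E\|Z\|_\nu.
\]
If $\nu'$ has a next sibling $\nu''$ then $Z_{\nu'}=Z_{<\nu''}-Z_{<\nu'}$, and otherwise $Z_{\nu'}=(Z-Z_{>\nu})-Z_{<\nu'}$. In both cases $\E\|Z_{\nu'}\|_\nu$ satisfies the same bound. Now \eqref{eq:child} follows from $\|\cdot\|_{\nu'}\leq 2R^2\|\cdot\|_\nu$ and $\|\cdot\|_\nu\leq\|\cdot\|_\omega$. Taking $\nu'=\omega$ gives \eqref{eq:past}.

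\emph{Step 3. Proof of \eqref{eq:wrong}.} Let $\nu'$ be a child of $\nu$ with $c\notin Q_{\nu'}$. Then $\|c^{\nu'}\|>1$, whereas $\|\mu_\lambda^{\nu'}\|\leq 1/2$ for all leaves $\lambda$ in the subtree of $\nu'$. The total weight of these leaves is thus at most $2\|Z_{\nu'}\|_{\nu'}$. As $\nu$ ranges over the path to $\omega$, there are at most $J\beta$ such nodes $\nu'$. Their subtrees contain every leaf $\lambda$ with $c\notin Q_\lambda$. The proof of Step 2 bounds each $\E\|Z_{\nu'}\|_{\nu'}$ by a constant times $\beta^2R^2\,\E\|Z\|_\omega$, and summing gives \eqref{eq:wrong}.
\end{proof}

\subsection{Sampling Noise}\label{sus:noise}

By Lemma \ref{l:repair}, a forecaster with a small local score must usually forecast inside the ellipsoid of the current leaf. We now show that he then pays for the noise at that leaf.

\begin{proof}[Proof of Proposition \ref{p:local}]
Put $e:=\E[\mathcal{E}_\tau]$. By Lemma \ref{l:stop} it suffices to show that $e\gtrsim t_0/\Lambda$. Let $\chi$ be the configuration of the marks. It determines $\tau$, as well as the leaf $\lambda(s)$ of each period $s\leq\tau$.

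\emph{Step 1. Averaging out the noise.} For each $\chi$ and each leaf $\lambda$, consider the measure on $C$ that counts the expected number of forecasts made at $\lambda$ in each set, given $\chi$. It is zero if $\lambda$ is not visited. It depends only on which leaves up to $\lambda$ are visited, and hence only on the marks up to $\lambda$. There are finitely many such measures. Let $\rho$ be their sum, and choose one density with respect to $\rho$ for each distinct measure. These densities $w_\lambda(c)$ are admissible weights for every $c$. Let $Z(c)$ be the corresponding bias.

Given $\chi$, choose (measurably) linear functions $f_c$ with $|f_c|\leq\|\cdot\|_{\omega(c)}$ and $f_c(Z(c))=\|Z(c)\|_{\omega(c)}$. Given $\chi$, the past, and $c_s$, the state $a_s$ has mean $\mu_{\lambda(s)}$. Therefore
\begin{align*}
\int\|Z(c)\|_{\omega(c)}\,\rho(\mathrm{d}c)
&=\E\Big[\sum_{s\leq\tau}f_{c_s}(\mu_{\lambda(s)}-c_s)\,\Big|\,\chi\Big]\\
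&=\E\Big[\sum_{s\leq\tau}f_{c_s}(a_s-c_s)\,\Big|\,\chi\Big]\leq\E[\mathcal{E}_\tau\mid\chi].
\end{align*}
Let $O_\lambda$ be the number of periods at $\lambda$ whose forecast is outside $Q_\lambda$, and put
\[
P_\lambda:=\E\int_{Q_\lambda}\|Z_{<\lambda}(c)\|_\lambda\,\rho(\mathrm{d}c).
\]
Integrating \eqref{eq:wrong} and \eqref{eq:past} with respect to $\rho$ gives
\begin{equation}\label{eq:accurate}
\sum_\lambda\E[O_\lambda]\lesssim\Lambda e\qquad\text{and}\qquad\sum_\lambda P_\lambda\lesssim\Lambda e.
\end{equation}

\emph{Step 2. The error at one leaf.} For a leaf $\lambda$ put
\[
X_\lambda:=\sum_{s\leq\tau:\,c_s\in Q_\lambda}\big(Y_\lambda(a_s)-Y_\lambda(c_s)\big).
\]
The ellipsoids of the leaves are disjoint, and so $\sum_\lambda|X_\lambda|\leq\mathcal{E}_\tau$. Let $\Xi$ be the sum of $Y_\lambda(a_s)$ over all the periods at $\lambda$, and let $I_\lambda$ be the indicator of the event that $\lambda$ is visited and $\Xi\geq 0$. We bound $\E[I_\lambda X_\lambda]$ from below by splitting $X_\lambda$ into three parts.

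\emph{The periods at later leaves.} Here $I_\lambda$ is determined before $a_s$ is drawn. Moreover, $Y_\lambda(\mu_{\lambda(s)})\geq 1\geq Y_\lambda(c_s)$ when $c_s\in Q_\lambda$, by Lemma \ref{l:geometry}(ii). These periods contribute at least $0$.

\emph{The periods at earlier leaves.} Given $\chi$, their sum is independent of $I_\lambda$, and its conditional expectation is at most $\int_{Q_\lambda}\|Z_{<\lambda}(c)\|_\lambda\,\rho(\mathrm{d}c)$ in absolute value. These periods contribute at least $-P_\lambda$.

\emph{The periods at $\lambda$.} Their sum is at least $\Xi-\ell-\Xi'$, where $\Xi'$ is the part of $\Xi$ that comes from the periods with $c_s\notin Q_\lambda$. The leaf is visited with probability at least $1/2$, and so \eqref{eq:noise} gives $\E[I_\lambda(\Xi-\ell)]\geq\ell/2$. Since $\Xi'$ is a sum of martingale differences, $\E[(\Xi')^2]\lesssim R^{4J}\,\E[O_\lambda]\lesssim\ell\,\E[O_\lambda]$.

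Altogether,
\[
\ell\lesssim\E|X_\lambda|+P_\lambda+\sqrt{\ell\,\E[O_\lambda]}.
\]
Sum over the $\beta^J$ leaves. By the Cauchy--Schwarz inequality and \eqref{eq:accurate} we get $t_0\lesssim\Lambda e+\sqrt{t_0\Lambda e}$, and hence $e\gtrsim t_0/\Lambda$.
\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} The separating functions $\phi_j$ need a plane. This is why the argument starts at three states and says nothing about two.

\emph{(b)} The layered tree has more leaves, but its ellipsoids lie one behind another, and the proof of Lemma \ref{l:rule} does not apply to it. This accounts for the difference between the two parts of Theorem \ref{th:lower}.

\section{Upper Bounds}\label{s:upper}

We now show that Theorem \ref{th:lower}(i) is close to the truth.

\begin{theorem}\label{th:upper}
\begin{description}
\item[(i)] There is a forecasting procedure such that
\[
\E[\K_t^L]\lesssim t^{-2/(k+3)}\ln^5(2t)
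\]
for all $t\geq 1$, all $\mathbf{a}_t\in A^t$, and all $L\in\mathcal{L}_1$.
\item[(ii)] For every $L\in\mathcal{L}_1$ there is a forecasting procedure such that
\[
\E[\K_t^L]\lesssim t^{-2/(k+2)}\ln^5(2t)
\]
for all $t\geq 1$ and all $\mathbf{a}_t\in A^t$.
\end{description}
\end{theorem}

The divergence is not continuous in $\Phi$, and so we replace it with the second difference
\[
\Delta_\Phi(c;y):=\Phi(c+y)+\Phi(c-y)-2\Phi(c)\ \geq\ D_\Phi(c+y,c).
\]
It is linear in $\Phi$. As a function of $y\in\R^d$ it is nonnegative, convex, and $2$-Lipschitz, and it vanishes at $0$. The corresponding total score is
\[
S_t^\Phi:=\sum_c n_t(c)\,\Delta_\Phi(c;\bar a_t(c)-c).
\]
The theorem follows from its Bayesian version.

\begin{proposition}\label{p:bayes}
Let $t$ be sufficiently large, and let $(\Phi,\mathbf{a}_t)$ be drawn from a distribution on $\mathcal{F}\times A^t$ with finite support. A forecaster who knows this distribution, and observes only the past states, can obtain
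\[
\E[S_t^\Phi]\lesssim\varepsilon t\ln^5t
\]
with $\varepsilon=t^{-2/(k+3)}$. If $\Phi$ is not random, he can obtain this with $\varepsilon=t^{-2/(k+2)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:upper}]
First fix the horizon $t$; we may assume that it is large, since $S_t^\Phi\lesssim t$. The score $S_t^\Phi$ involves only the values of $\Phi$ on the ball of radius $3$. Choose a finite $(1/t)$-net of $\mathcal{F}$ in the supremum norm on this ball. Replacing $\Phi$ with a nearest element of the net changes $S_t^\Phi$ by at most $4$. For (ii), use instead the single function $\Phi$ that corresponds to $L$.

Consider the zero-sum game in which the forecaster chooses a deterministic procedure, the opponent chooses $\Phi$ in the net and $\mathbf{a}_t\in A^t$, and the forecaster pays $S_t^\Phi$. The opponent has finitely many pure strategies, and so the minimax theorem applies. By Proposition \ref{p:bayes}, some finite mixture of deterministic procedures has $\E[S_t^\Phi]\lesssim\varepsilon t\ln^5t$ against all of them. Such a mixture is equivalent to a stochastic procedure (Kuhn's theorem), and $t\K_t^L\leq S_t^\Phi$ when $\Phi$ corresponds to $L$.

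By Lemma \ref{l:stop}, the expected total score of this procedure at any earlier time is at most $k$ times its worst-case bound at time $t$. Now run the procedures for the horizons $1,2,4,\ldots$ one after another. Splitting the bins by these blocks can only increase the total score, and the bounds for the blocks grow geometrically. This gives the result for all $t$.
\end{proof}

\subsection{Good Forecasts}

A Bayesian forecaster wants to announce something close to the conditional distribution of the next state, while using few distinct forecasts. What counts as close depends on $\Phi$. We show that a close enough forecast can always be found in one of two ways.

Fix $\Phi\in\mathcal{F}$, $\varepsilon>0$, and a point $\mu\in C$ whose distance from the boundary of $C$ is at least $\varepsilon$. Call $c\in C$
\[
\text{\emph{good} if }\ \Delta_\Phi(c;\mu-c)\leq 2\varepsilon,\qquad
\text{\emph{very good} if }\ \Delta_\Phi(c;2(\mu-c))\leq 2\varepsilon.
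\]
For a \emph{slope} $u\in\R^d$ put $\Psi^u(z):=\Phi(z)-u\cdot z$, and let $\pi^u$ be the distribution on $C$ with density proportional to $\exp(-\Psi^u/\varepsilon)$. Let $V$ be the set of very good forecasts, and let
\[
U:=\{u:\ \Psi^u(\mu)\leq\min_C\Psi^u+\varepsilon\}.
\]

\begin{lemma}\label{l:good}
\begin{description}
\item[(i)] $U$ is contained in the ball of radius $2$, and $\vol(V)\vol(U)\gtrsim\varepsilon^d$.
\item[(ii)] There is $\kappa>0$, depending only on $k$, such that for every $u\in U$ a sample from $\pi^u$ is good with probability at least $\kappa$.
\end{description}
\end{lemma}

\begin{proof}
(i) For $u\in U\setminus\{0\}$, comparing $\mu$ with $\mu+\varepsilon u/\|u\|\in C$ gives $\varepsilon\|u\|\leq 2\varepsilon$.

Write $D(y):=D_\Phi(\mu+y,\mu)$, and let
\[
\Sigma:=\{y:\ \mu+y\in C,\ D(y)\leq\varepsilon\}.
\]
This is a convex body with $0$ in its interior. Let $\Sigma^\circ:=\{\zeta:\zeta\cdot y\leq 1\text{ for all }y\in\Sigma\}$ be its polar. If $\mu+y\in C$, then $y/\max\{1,D(y)/\varepsilon\}\in\Sigma$ by convexity, and so $\varepsilon\,\zeta\cdot y\leq\varepsilon+D(y)$ for every $\zeta\in\Sigma^\circ$. This says that $\nabla\Phi(\mu)+\varepsilon\Sigma^\circ\subseteq U$.

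By John's theorem there are a point $z$ and an ellipsoid $E$ centered at $0$ such that $z+E\subseteq\Sigma^\circ\subseteq z+dE$. Hence $\vol(U)\geq\varepsilon^d\vol(E)$. Since $0\in\Sigma^\circ$, we also have $\Sigma^\circ\subseteq 2dE$, and so $\Sigma\supseteq E^\circ/(2d)$. For $y\in E^\circ/(6d)$ the point $c=\mu+y$ is therefore in $C$, and
\[
\Delta_\Phi(c;2(\mu-c))=D(-y)+D(3y)-2D(y)\leq 2\varepsilon.
\]
Thus $\vol(V)\gtrsim\vol(E^\circ)$. The product $\vol(E)\vol(E^\circ)$ depends only on $d$.

(ii) Normalize $\Psi^u$ so that its minimum on $C$ is $0$, and let $T:=\{z\in C:\Psi^u(z)\leq\varepsilon\}$, which contains $\mu$. If $c=(\mu+z)/2$ with $z\in T$, then
\[
\Delta_\Phi(c;\mu-c)=\Psi^u(\mu)+\Psi^u(z)-2\Psi^u(c)\leq 2\varepsilon.
\]
These good forecasts form a subset of $T$ with volume $2^{-d}\vol(T)$. For $j\geq 1$, the set $\{z\in C:\Psi^u(z)\leq j\varepsilon\}$ lies in the $j$-fold dilation of $T$ about a minimizer, and so its volume is at most $j^d\vol(T)$. We may thus take $\kappa:=2^{-d}\exp(-1)/\sum_{j\geq 1}j^d\exp(1-j)$.
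\end{proof}

\subsection{Tracking an Unknown Rule}

In the setting of Proposition \ref{p:bayes}, put
\[
\Phi_s:=\E[\Phi\mid\mathbf{a}_{s-1}]\in\mathcal{F},\qquad\mu_s:=\E[a_s\mid\mathbf{a}_{s-1}]\in C,
\]
and let $\pi_s^u$ be the distribution $\pi^u$ for the function $\Phi_s$. A \emph{tracker} with slope $u$ holds one point of $C$ at a time. In period $1$ it samples this point from $\pi_1^u$. If it last sampled in period $r$, then it keeps its point until the first period $s$ in which the total variation distance between $\pi_r^u$ and $\pi_s^u$ exceeds $\kappa/2$. It then samples a new point from $\pi_s^u$.

\begin{lemma}\label{l:tracker}
The expected number of times that a tracker resamples is $\lesssim 1/\varepsilon$. If $\Phi$ is not random, it never resamples.
\end{lemma}

\begin{proof}
The second claim is clear. For the first, let
\[
W_s:=-\varepsilon\ln\int_C\exp\big(-(\Phi_s(z)-u\cdot z)/\varepsilon\big)\,\mathrm{d}z.
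\]
The Kullback--Leibler divergence satisfies
\[
\varepsilon\,\KL(\pi_r^u\,\|\,\pi_s^u)=\int(\Phi_s-\Phi_r)\,\mathrm{d}\pi_r^u+W_r-W_s.
\]
Apply this to each pair of successive sampling times, truncated at $t$. These are stopping times and $(\Phi_s)$ is a martingale, and so each integral has expectation $0$. The remaining terms telescope to $W_1-W_t$, which is at most $2$ because $|\Phi_s|\leq 1$ on $C$. By Pinsker's inequality, each resampling contributes at least $\varepsilon\kappa^2/2$ to the sum of the left-hand sides.
\end{proof}

\subsection{The Procedure}

\begin{proof}[Proof of Proposition \ref{p:bayes}]
Put $M:=\lceil\varepsilon t\ln^2t\rceil$. Put $N:=\lceil\varepsilon^3t\ln^2t\rceil$ in the general case, and $N:=\lceil\varepsilon^2t\ln^2t\rceil$ when $\Phi$ is not random. In both cases the choice of $\varepsilon$ gives
\begin{equation}\label{eq:MN}
MN\geq\varepsilon^{-d}\ln^4t.
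\end{equation}

At the start the forecaster draws a \emph{list} of $M$ independent uniform points of $C$. He also runs $N$ independent trackers, whose slopes are uniform in the ball of radius $2$. In period $s$ he moves $\mu_s$ toward the origin, to a point $\mu_s'$ whose distance from the boundary of $C$ is at least $\varepsilon$, with $\|\mu_s'-\mu_s\|\lesssim\varepsilon$. ``Good'' and ``very good'' now refer to $\Phi_s$ and $\mu_s'$. He announces a very good point of the list if there is one. Otherwise he announces a good point held by a tracker, if there is one. Otherwise he announces the origin.

The last case is rare. Condition on $(\Phi,\mathbf{a}_t)$. Each point of the list is very good with probability $\gtrsim\vol(V)$. A tracker whose slope is in $U$ holds a good point with probability at least $\kappa/2$, and so each tracker holds a good point with probability $\gtrsim\vol(U)$. By Lemma \ref{l:good}(i) and \eqref{eq:MN}, one of $M\vol(V)$ and $N\vol(U)$ is $\gtrsim\ln^2t$. For large $t$ the last case thus has probability at most $\varepsilon$.

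Give each list point, each point sampled by a tracker, and the origin a bin of its own; this can only increase the score. Consider a bin with forecast $c$ and $n\geq 1$ periods, and let $\xi$ be the sum of $a_s-\mu_s$ over these periods. Its contribution $n\,\Delta_\Phi(c;\bar a-c)$, where $\bar a$ is its state average, is at most each of
\begin{gather}
\sum_s\Delta_\Phi(c;\mu_s-c)+2\|\xi\|,\label{eq:tracker-bin}\\
\frac12\sum_s\Delta_\Phi(c;2(\mu_s-c))+\frac n2\,\Delta_\Phi(c;2\xi/n),\label{eq:list-bin}
\end{gather}
by the Lipschitz property and convexity of $\Delta_\Phi(c;\cdot)$. We use \eqref{eq:list-bin} for the list points and \eqref{eq:tracker-bin} for the other bins, and bound three kinds of terms.

\emph{Step 1. The sums over $s$.} Given the past states and the forecaster's random choices, the conditional expectation of $\Delta_\Phi$ in period $s$ is $\Delta_{\Phi_s}$. Replacing $\mu_s$ with $\mu_s'$ costs $\lesssim\varepsilon$. By the choice of the forecasts, these sums have total expectation $\lesssim\varepsilon t$.

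\emph{Step 2. The noise in \eqref{eq:tracker-bin}.} By Lemma \ref{l:tracker}, the expected number of these bins is $\lesssim\varepsilon^2t\ln^2t$ in both cases.\footnote{In the general case $\varepsilon^3t\geq 1$, because $k\geq 3$, and so rounding $N$ up is harmless.} Each $\xi$ is a sum of martingale differences, and so the sum of $\|\xi\|^2$ over the bins has expectation at most $t$. By the Cauchy--Schwarz inequality, the sum of $\|\xi\|$ has expectation $\lesssim\varepsilon t\ln t$.

\emph{Step 3. The noise in \eqref{eq:list-bin}.} For $r>0$ put $\psi_r(c):=r^{-2}\max_{\|y\|\leq r}\Delta_\Phi(c;y)$. We claim that
\begin{equation}\label{eq:average}
\int_C\psi_r(c)\,\mathrm{d}c\lesssim 1.
\end{equation}
Indeed, let $e_1,\ldots,e_d$ be an orthonormal basis. The ball of radius $r$ lies in the convex hull of the points $\pm r\sqrt d\,e_j$, and so $r^2\psi_r(c)\leq\sum_j\Delta_\Phi(c;r\sqrt d\,e_j)$. On a line parallel to $e_j$, the integral of $\Delta_\Phi(c;he_j)$ equals $h^2$ times the total increase in the slope of $\Phi$ along the line, which is at most $2h^2$. This proves \eqref{eq:average}.

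Apply Azuma's inequality to the first $n$ periods in which a given list point is used, and take a union bound over the list, the coordinates, and $n\leq t$. For large $t$, with probability at least $1-1/t$ every bin of the list has $\|\xi\|\leq\sqrt n\ln t$. The complementary event contributes $\lesssim 1$ in expectation. On the event itself, choosing an integer power $r$ of $2$ between $2\ln t/\sqrt n$ and $4\ln t/\sqrt n$ gives
\[
n\,\Delta_\Phi(c;2\xi/n)\leq 16\,(\ln^2t)\,\psi_r(c).
\]
There are $\lesssim\ln t$ possible values of $r$, and we sum over all of them. The list is uniform and independent of $\Phi$, and so \eqref{eq:average} bounds the expected total by a constant times $M\ln^3t\lesssim\varepsilon t\ln^5t$.

Adding the three bounds completes the proof.
\end{proof}

Theorems \ref{th:lower} and \ref{th:upper} locate the number $T_k(\varepsilon)$ of periods after which the proper calibration error can be kept below $\varepsilon$. For fixed $k\geq 3$, as $\varepsilon\to 0$,
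\[
\boxed{\ \frac{k+1}{2}-o(1)\ \leq\ \frac{\ln T_k(\varepsilon)}{\ln(1/\varepsilon)}\ \leq\ \frac{k+3}{2}+o(1).\ }
\]

\noindent\textbf{Remarks.} \emph{(a)} We do not know the exact exponent within this interval.

\emph{(b)} Foster and Hart (2026) obtain proper calibration from the inequality $\E[\K_t^L]\leq(\E[\K_t])^{1/2}$. By Theorem \ref{th:lower}(ii), no improvement in quadratic calibration can make this route give a better exponent than that of Theorem \ref{th:upper}(i).

\emph{(c)} As in the definition of proper calibration, the supremum over rules and state sequences in Theorem \ref{th:upper} is outside the expectation. The procedure comes from the minimax theorem, and we make no claim about its running time.

\section{Proper Complete Calibeating}\label{s:calibeating}

Let $B$ be a finite set, and suppose that in each period a reference forecast $b_s\in B$ is announced before $c_s$ is chosen. Write $\K_t^L(\mathbf{c};\mathbf{b}\times\mathbf{c})$ for the $L$-calibration score with a separate bin for each pair $(b,c)$. Foster and Hart (2026, Section 3) show that \emph{proper complete calibeating} amounts to the uniform convergence of its expectation to $0$.

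\begin{theorem}\label{th:calibeating}
\begin{description}
\item[(i)] There is a procedure such that
\[
\E[\K_t^L(\mathbf{c};\mathbf{b}\times\mathbf{c})]\lesssim(|B|/t)^{2/(k+3)}\ln^5(2t)
\]
for all $t\geq 1$, all $\mathbf{a}_t\in A^t$ and $\mathbf{b}_t\in B^t$, and all $L\in\mathcal{L}_1$.
\item[(ii)] Let $\delta>0$, and let $t/|B|$ be sufficiently large. Then for every procedure there are $\mathbf{a}_t$ and $\mathbf{b}_t$ such that
\[
\E[\K_t^{L^*}(\mathbf{c};\mathbf{b}\times\mathbf{c})]\geq(|B|/t)^{2/(k+1)+\delta}.
\]
\end{description}
\end{theorem}

\begin{proof}
(i) Run the procedure of Theorem \ref{th:upper}(i) separately on the periods of each $b\in B$. The total scores add up, and $n\mapsto n^{1-2/(k+3)}$ is concave.

(ii) Divide the periods into $|B|$ consecutive blocks whose lengths differ by at most one, and use a different $b$ in each block. Draw the states of the blocks independently, as in Theorem \ref{th:lower}(i) with $\delta/2$. That theorem applies to each block conditionally on the earlier ones. Add the total scores, and choose a realization of the states that does at least as well as the average.
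\end{proof}

\noindent\textbf{Remark.} Proper calibeating that is not required to be complete is much faster. It amounts to having no external regret in each reference bin (Chen, Huang, Jordan, and Luo 2026; Fichtl, Guzm\'{a}n, and Mehta 2026), and so the procedure of Luo, Senapati, and Sharan (2024) achieves it with error of order $\sqrt{k|B|/t}$. The number of periods per reference bin thus goes from order $k/\varepsilon^2$ for proper calibeating to $\varepsilon^{-k/2-O(1)}$ for proper complete calibeating.

\section{Decision-Making Under Uncertainty}\label{s:utility}

Consider a decision maker with a set of decisions $X$, a utility function $u:A\times X\to\R$, and a best reply $x^*(c)$ to each forecast $c$. The rule $L^u(a,c):=-u(a,x^*(c))$ is proper; call $u$ \emph{normalized} if $L^u\in\mathcal{L}_1$. The \emph{swap regret} of the decisions $x_1,\ldots,x_t$ is
\[
\sup_{\phi:X\to X}\ \frac1t\sum_{s=1}^t\big(u(a_s,\phi(x_s))-u(a_s,x_s)\big).
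\]

\begin{corollary}\label{c:regret}
\begin{description}
\item[(i)] Every decision maker with a normalized utility who best replies to the procedure of Theorem \ref{th:upper}(i) has expected swap regret $\lesssim t^{-2/(k+3)}\ln^5(2t)$ on every sequence of states.
\item[(ii)] There is a normalized utility for which every way of choosing decisions, whether or not it uses forecasts, has worst-case expected swap regret at least $t^{-2/(k+1)-o(1)}$.
\end{description}
\end{corollary}

\begin{proof}
(i) In the bin of $c$ the decision is $x^*(c)$. The best constant replacement for it is $x^*(\bar a_t(c))$, which gains $n_t(c)D^{L^u}(\bar a_t(c),c)$. The swap regret is therefore at most $\K_t^{L^u}$, as in Foster and Hart (2026, Section 6).

(ii) Take $X=C$, $u(a,x)=-L^*(a,x)$, and $x^*(c)=c$. A way of choosing decisions is then a forecasting procedure, and its swap regret equals $\K_t^{L^*}$. Apply Theorem \ref{th:lower}(i).
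\end{proof}

Most of the time that proper calibration takes is thus needed already by a single decision maker who knows her own utility and learns on her own. In the worst case, serving all decision makers with the same forecasts multiplies the number of periods by at most $\varepsilon^{-1-o(1)}$, whatever the number of states.

\appendix

\section{Appendix}

\subsection{The Geometry of the Tree}\label{a:geometry}

\begin{proof}[Proof of Lemma \ref{l:geometry}]
In this proof the constants in $O(\cdot)$ depend on $k$ and $J$, but not on $G$ or $m$. For every label $(i,h)$ we have $G\|i\|/R=O(1/G)$ and $G^2h/R^2\leq 1/G^2$. We use two rearrangements of \eqref{eq:coord}. The first is
\begin{equation}\label{eq:invariant}
y^{\nu'}-\left(\|x^{\nu'}\|^2-G^2h\right)v_j=R^2\left(y^\nu-\|x^\nu\|^2v_j\right).
\end{equation}
The second, obtained by expanding the square, is
\begin{align}
R^{-2}z^{\nu'}&=\left(\frac{x^\nu}{R}-\frac{Gi}{R^2},\ \ y^\nu-\Big[\frac{2G}{R}\,i\cdot x^\nu+\frac{G^2(h-\|i\|^2)}{R^2}\Big]v_j\right)\notag\\
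&=(0,y^\nu)+O\big((1+\|x^\nu\|)/G\big).\label{eq:step}
\end{align}

(i) Let $z\in Q_{\nu'}$. Then $x^\nu=(x^{\nu'}+Gi)/R=O(1/G)$, and \eqref{eq:invariant} gives $y^\nu=O(1/G^2)$. For large $G$ we get $\|z^\nu\|\leq 1/(2k)$. In particular $Q_{\nu'}\subseteq Q_\nu$, which implies $\|\cdot\|_\nu\leq\|\cdot\|_{\nu'}$. The linear part of the map in \eqref{eq:step} has norm $1+O(1/G)\leq 2$, which gives the other inequality.

(ii) Let $(i',h')$ and $(i'',h'')$ be the labels of $\nu'$ and $\nu''$. In both trees $h''\geq h'$. The right-hand side of \eqref{eq:invariant} is the same for the two siblings, and so
\[
x^{\nu'}=x^{\nu''}+G(i''-i'),\qquad y^{\nu'}=y^{\nu''}+\sigma v_j,
\]
where
\[
\sigma:=\|x^{\nu'}\|^2-\|x^{\nu''}\|^2+G^2(h''-h').
\]
Let $z\in Q_{\nu''}$. If $i''\neq i'$ then $\sigma\geq(G-1)^2-1$. If $i''=i'$ then $h''>h'$, and $\sigma\geq G^2$. In both cases $\sigma\geq G^2/2$ and $\|x^{\nu'}\|^2\leq\sigma+1$, and so $\|x^{\nu'}\|=O(\sigma/G)$. Thus
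\[
z^{\nu'}=\sigma\big((0,v_j)+O(1/G)\big).
\]
By \eqref{eq:step}, passing from a node to its child preserves this form, with $\sigma$ multiplied by $R^2$. After fewer than $J$ such steps we get
\[
z^\omega=\sigma'\big((0,v_j)+O(1/G)\big)\qquad\text{with }\sigma'\geq G^2/2.
\]
Since $\|c^\omega\|\leq 1$, the vector $z^\omega-c^\omega$ has the same form. Both claims follow for large $G$.
\end{proof}

\subsection{The Scoring Rule}\label{a:rule}

\begin{proof}[Proof of Lemma \ref{l:rule}]
Let $\varphi(z):=\sqrt{1+\|z\|^2}$. For each node $\nu$, and for $j=0,\ldots,J$, define
\[
f_\nu(z):=\varphi(z^\nu)-(J+3)\,Y_\nu(z),\qquad
g_j:=\max\{f_\nu:\ \nu\text{ has depth }j\}.
\]
These functions are convex, and by Lemma \ref{l:geometry}(i) their Lipschitz constants are at most $(J+4)(2R^2)^J$. Let $\Phi^{J,m}$ be the sum $g_0+\cdots+g_J$, divided by $(J+1)(J+4)(2R^2)^J$ and shifted so that it vanishes at $0$. Then $\Phi^{J,m}\in\mathcal{F}$.

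Fix $c\in C$, and let $\nu=\omega(c)$ have depth $j$. Since $\|c^\nu\|\leq 1$, we have $f_\nu(c)\geq-(J+2)$. Let $\omega$ be any other node at depth $j$. In the flat tree Lemma \ref{l:geometry}(ii) applies to siblings in either order. Applying it to the ancestors at which the paths to $\omega$ and $\nu$ split shows that $c^\omega$ lies in one of the cones $\Gamma_p$ and that $Y_\omega(c)\geq J+4$. By \eqref{eq:cone},
\[
f_\omega(c)\leq 1+(J+2)Y_\omega(c)-(J+3)Y_\omega(c)\leq-(J+3).
\]
Hence $g_j=f_\nu$ in a neighborhood of $c$, while $g_j\geq f_\nu$ everywhere. It follows that
\[
D_{g_j}(z,c)\geq D_{f_\nu}(z,c)=D_\varphi(z^\nu,c^\nu).
\]
On the ball of radius $2$ the eigenvalues of the Hessian of $\varphi$ are at least $5^{-3/2}$. With $r=\|z^\nu-c^\nu\|$, the right-hand side is thus $\gtrsim r^2$ when $r\leq 1$. By convexity along the ray from $c^\nu$, it is $\gtrsim r$ when $r\geq 1$. The other functions $g_p$ have nonnegative divergences, and the lemma follows.
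\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\leftmargin 1.8em \itemindent -1.8em \itemsep 2pt}

\item Arya, S., G. D. da Fonseca, and D. M. Mount (2012), ``Polytope Approximation and the Mahler Volume,'' \emph{SODA 2012}.

\item Chen, Y., Z. Huang, M. I. Jordan, and H. Luo (2026), ``Calibeating Made Simple,'' arXiv:2603.22167.

\item Collina, N., J. Lu, G. Noarov, and A. Roth (2026), ``Optimal Lower Bounds for Online Multicalibration,'' arXiv:2601.05245.

\item Dagan, Y., C. Daskalakis, M. Fishelson, N. Golowich, R. Kleinberg, and P. Okoroafor (2025), ``Breaking the $T^{2/3}$ Barrier for Sequential Calibration,'' \emph{STOC 2025}.

\item ``The Exponent of Sequential Calibration Against Adaptive and Oblivious Adversaries'' (2026), arXiv:2612.26869.

\item Fichtl, M., C. Guzm\'{a}n, and N. A. Mehta (2026), ``Calibeating for General Proper Losses: A Bregman Divergence Approach,'' arXiv:2605.17269.

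\item Fishelson, M., R. Kleinberg, P. Okoroafor, R. Paes Leme, J. Schneider, and Y. Teng (2025), ``Full Swap Regret and Discretized Calibration,'' arXiv:2502.09332.

\item Fishelson, M. and M. Mohri (2026), ``High-Dimensional Online Calibration from Harmonic Weights,'' arXiv:2610.07740.

\item Foster, D. P. and S. Hart (2026), ``Proper Calibeating,'' arXiv:2605.26703.

\item Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,'' \emph{Biometrika} 85, 379--390.

\item Geulen, S., B. V\"{o}cking, and M. Winkler (2010), ``Regret Minimization for Online Buffering Problems Using the Weighted Majority Algorithm,'' \emph{COLT 2010}.

\item Hart, S. (2025), ``Calibrated Forecasts: The Minimax Proof''; preprint at arXiv:2209.05863.

\item Hu, L. and Y. Wu (2024), ``Predict to Minimize Swap Regret for All Payoff-Bounded Tasks,'' \emph{FOCS 2024}.

\item Huang, Z., J. Morgenstern, A. Roth, and C. J. Zhang (2026), ``Instance-Adaptive Online Multiclass Multicalibration,'' arXiv:2610.15954.

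\item Luo, H., S. Senapati, and V. Sharan (2024), ``Optimal Multiclass U-Calibration Error and Beyond,'' \emph{NeurIPS 2024}.

\item Mannor, S. and G. Stoltz (2010), ``A Geometric Proof of Calibration,'' \emph{Mathematics of Operations Research} 35, 721--727.

\item Peng, B. (2025), ``High Dimensional Online Calibration in Polynomial Time,'' arXiv:2504.09096.

\item Peng, B. and A. Rubinstein (2024), ``Fast Swap Regret Minimization and Applications to Approximate Correlated Equilibria,'' \emph{STOC 2024}; arXiv:2310.19647.

\item Qiao, M. and G. Valiant (2021), ``Stronger Calibration Lower Bounds via Sidestepping,'' \emph{STOC 2021}.

\item Rivkin, J., R. N. Deo-Campo Vuong, R. Kleinberg, C. Onyeze, E. Sinanaj, and E. Tardos (2026), ``Improved Multi-Dimensional Forecasting for Swap Regret,'' arXiv:2606.29533.

\item Rivkin, J., P. Okoroafor, and M. P. Kim (2026), ``The Sample Complexity of Multi-Class Omniprediction,'' arXiv:2612.32399.

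\item Roth, A. and M. Shi (2024), ``Forecasting for Swap Regret for All Downstream Agents,'' \emph{EC 2024}.

\item Tang, J. (2026), ``Sharp Bounds for High-Dimensional Online Calibration,'' arXiv:2612.46695.

\end{list}

\end{document}
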